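\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\td}{\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}

\begin{document}

\title[Abelian instantons on the Chen-Teo manifold]
{An elementary classification of Abelian instantons on the Chen-Teo manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baird and Kunduri found all $L^2$ harmonic 2-forms on the Chen-Teo gravitational instanton, and showed that each $U(1)$-bundle carries exactly one anti-self-dual instanton up to gauge equivalence. We give a short proof, including the coordinate formulas. Stokes' theorem shows that an $L^2$ harmonic 2-form is determined by one number at each of the three nuts. Three such forms are then obtained from elementary solutions of one linear equation. The same argument gives the classical Maxwell partition function.
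\end{abstract}
\maketitle

\section{Introduction}

Black hole uniqueness fails in Riemannian signature. Contrary to a conjecture of Lapedes \cite{La}, Chen and Teo \cite{CT1,CT2} found complete, Ricci-flat, asymptotically flat (AF) metrics $g$ with toric symmetry on $M=\C P^2\setminus S^1$. The torus has three fixed points, or \emph{nuts}. It contains a Killing field $K$ of bounded length, whose orbits need not close.

Baird and Kunduri \cite{BK} solved the Abelian Yang-Mills problem on this background. They proved that the $L^2$ harmonic 2-forms on $(M,g)$ are spanned by one self-dual and two anti-self-dual forms, all explicit. They also proved that every $U(1)$-bundle has a unique finite energy anti-self-dual connection up to gauge equivalence, and they determined its curvature. Their dimension count combines Carron's computation of the $L^2$ Euler characteristic for flat ends \cite{C}, quasi-isometry invariance, and a vanishing theorem of Yau. Two of their forms come from $\td K$. The third was extracted from a supergravity solution of Bossard, Katmadas and Turton \cite{BKT} and checked by substitution. We know of no other proof.

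Our purpose is to prove these results, Theorems \ref{forms} and \ref{instantons} below, by elementary means. There are two steps. First, an $L^2$ harmonic 2-form $\omega$ has a moment map $\alpha$, with $\iota_K\omega=\td\alpha$, and $\int\omega\wedge\omega'$ depends only on the values of the two moment maps at the nuts. Taking $\omega'=\star\omega$ shows that there are at most three independent forms. Second, the metric is generated by a solution $S$ of a linear equation, and any other solution $\tilde S$ gives a closed anti-self-dual form. The two we need come from $1/(x-y)$ and $xy/(x-y)$. No $L^2$ cohomology or index theory is used, nor is the Einstein equation, and every computation can be done by hand. From the literature we take only the description of $(M,g)$ recalled in \S\ref{metric}.

The ingredients have well-known sources. Invariance of $L^2$ harmonic forms under Killing fields is due to Hitchin \cite{H}, and was used for the Schwarzschild instanton by Etesi and Hausel \cite{EH}. Proposition \ref{local} is a non-compact case of the fixed point formula of \cite{DH,BV,AB}, proved by Bott's method \cite{B}. A similar energy formula appears in \cite[Appendix E]{BK}, where it is used to evaluate norms of forms already known; we use it to bound the dimension. Harmonic forms built from a ratio of two monopoles go back to Ruback \cite{R} for Gibbons-Hawking metrics (see also \cite{F}), and occur in \cite{BNW} for LeBrun's metrics \cite{Le}. Lemma \ref{ratio} adapts this idea to a variant of the ansatz of Tod \cite{To} and Ward \cite{Wa}. That such an ansatz covers the Chen-Teo metric is explained by its Hermitian structure, discovered by Aksteiner and Andersson \cite{AA} and developed in \cite{BG,Ar,AD}. We verify directly the part of this that we need.

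The paper is arranged as follows.
\begin{itemize}
\item[\S\ref{bound}] The number of nuts bounds the number of $L^2$ harmonic 2-forms.
\item[\S\ref{construct}] A local construction produces closed (anti-)self-dual forms.
\item[\S\ref{CT}] On the Chen-Teo manifold the construction attains the bound.
\item[\S\ref{periods}] The periods identify the instantons.
\item[\S\ref{partition}] The fixed point formula gives the partition function.
\item[\S\ref{identity}] An appendix checks one polynomial identity.
\end{itemize}

\section{$L^2$ harmonic forms and fixed points}\label{bound}

In this section $(M,g)$ is any complete, connected, oriented Riemannian 4-manifold with $H^1(M;\R)=0$, and $K$ is a Killing field with finitely many zeros. We assume the following weak form of asymptotic flatness. Let $\Z$ act on $\R\times\R^3$ by a non-trivial translation of the first coordinate $\hat\tau$ combined with a rotation of $\R^3$, and let $r$ be the radius in $\R^3$.
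\begin{itemize}
\item[(AF)] Outside a compact set, $M$ is the region $r>r_0$ of $(\R\times\R^3)/\Z$. There $K=\partial/\partial\hat\tau$, and $g$ is uniformly equivalent to the flat metric.
\end{itemize}
In particular $|K|$ is bounded. For large $R$, choose a cutoff $\chi_R$ equal to $0$ for $r\geq2R$ and to $1$ off the region $r>R$, with $|\td\chi_R|\leq C/R$.

Let $\cH^2=\cH^2_+\oplus\cH^2_-$ be the space of closed and coclosed $L^2$ 2-forms, split into self-dual and anti-self-dual parts.

\begin{lemma}\label{moment}
For each $\omega\in\cH^2$ there is a unique $K$-invariant function $\alpha$ with $\iota_K\omega=\td\alpha$ whose mean over large spheres in $\R^3$ tends to zero. It satisfies
\begin{equation}\label{decay}
\lim_{R\to\infty}R^{-2}\int_{R<r<2R}\alpha^2=0 .
\end{equation}
\end{lemma}

We call $\alpha$ the \emph{moment map} of $\omega$. It depends linearly on $\omega$.

\begin{proof}
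Let $\Phi_t$ be the flow of $K$. The form $\sigma=\Phi_t^*\omega-\omega$ lies in $\cH^2$. It equals $\td\beta$, where $\beta=\int_0^t\Phi_{t'}^*(\iota_K\omega)\,\td t'$ is in $L^2$ because $|K|$ is bounded. Hence
\[
\int\chi_R\,\sigma\wedge\star\sigma=-\int\td\chi_R\wedge\beta\wedge\star\sigma\longrightarrow0,
\]
and $\sigma=0$. So $\iota_K\omega$ is closed, and equals $\td\alpha$ for some $\alpha$. Clearly $K\alpha=0$ and $\td\alpha\in L^2$.

On the end, $\alpha$ is therefore a function on the exterior of a ball in $\R^3$, and its Euclidean energy $I(R)=\int_{r>R}|\td\alpha|^2$ tends to zero. By Cauchy-Schwarz the spherical means satisfy $|\bar\alpha(r')-\bar\alpha(r)|^2\leq I(r)/r$ for $r'>r$. Thus they converge, and we subtract the limit from $\alpha$. Then $\bar\alpha(r)^2\leq I(r)/r$. Adding the Poincar\'e inequality for $\alpha-\bar\alpha$ on each sphere gives $\int_{R<r<2R}\alpha^2\leq CR^2I(R)$.
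\end{proof}

Near a zero $p$ of $K$, take oriented normal coordinates $(r_1e^{i\varphi_1},r_2e^{i\varphi_2})$ in which $K=a\,\partial_{\varphi_1}+b\,\partial_{\varphi_2}$. Since the zero is isolated, $e(p):=ab\neq0$.

\begin{prop}\label{local}
If $\omega,\omega'\in\cH^2$ have moment maps $\alpha,\alpha'$, then
\begin{equation}\label{loc}
\frac1{4\pi^2}\int_M\omega\wedge\omega'=\sum_{K(p)=0}\frac{\alpha(p)\,\alpha'(p)}{e(p)} .
\end{equation}
\end{prop}

\begin{proof}
Away from the zeros, choose a $K$-invariant 1-form $\theta$ with $\theta(K)=1$. Such a form is obtained by patching, with invariant cutoffs, the forms
\[
\frac{a^{-1}r_1^2\,\td\varphi_1+b^{-1}r_2^2\,\td\varphi_2}{r_1^2+r_2^2}\ \text{ near a zero},\qquad
\td\hat\tau\ \text{ near infinity},
\]
and $g(K,\cdot)/|K|^2$ elsewhere. Both $\omega+\td(\alpha\theta)$ and $\omega'+\td(\alpha'\theta)$ are annihilated by $\iota_K$. So is their product, which is a 4-form and must vanish. Expanding it,
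\[
\omega\wedge\omega'=-\td\Xi,\qquad
\Xi=\theta\wedge(\alpha\omega'+\alpha'\omega+\alpha\alpha'\,\td\theta).
\]
Remove a ball $B_\epsilon(p)$ about each zero. Stokes' theorem gives
\[
\int_{M\setminus\bigcup B_\epsilon(p)}\chi_R\,\omega\wedge\omega'
=\int\td\chi_R\wedge\Xi+\sum_p\int_{\partial B_\epsilon(p)}\Xi .
\]
Near infinity $\theta$ is bounded and closed, so the first term on the right tends to zero as $R\to\infty$, by \eqref{decay} and Cauchy-Schwarz. Near $p$ the form $\theta$ is dilation invariant, so as $\epsilon\to0$ the integral over $\partial B_\epsilon(p)$ tends to $\alpha(p)\alpha'(p)\int_{S^3}\theta\wedge\td\theta$. On the unit sphere $\theta$ agrees with its numerator. Applying Stokes' theorem on the unit ball, we find $\int_{S^3}\theta\wedge\td\theta=(8/ab)(\pi^2/2)=4\pi^2/ab$.
\end{proof}

\begin{cor}\label{count}
A form in $\cH^2$ is determined by the values of its moment map at the zeros of $K$. In particular $\dim\cH^2$ is at most the number of zeros.
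\end{cor}

\begin{proof}
If all these values vanish, \eqref{loc} with $\omega'=\star\omega$ gives $\|\omega\|_{L^2}=0$.
\end{proof}

\section{Constructing harmonic forms from a linear equation}\label{construct}

Let $s,t$ be local coordinates on a surface, with $s\neq0$, and let $\rho(s,t)>0$. Subscripts $s,t,x,y$ will denote partial derivatives. Call a function $S(s,t)$ \emph{admissible} if the 1-form
\begin{equation}\label{adm}
S_s\,\td t-\rho^{-2}S_t\,\td s
\end{equation}
is closed, that is, if $S_{ss}+(\rho^{-2}S_t)_t=0$. Put
\begin{equation}\label{VO}
V=s\rho^{-2}S_t,\qquad\Omega=sS_s-S,\qquad\eta=\td\tau+\Omega\,\td\phi .
\end{equation}
When $V>0$ we obtain a metric
\begin{equation}\label{ansatz}
g=V^{-1}\eta^2+V\bigl(\td s^2+\rho^2\td t^2+\rho^2\td\phi^2\bigr)
\end{equation}
with Killing field $K=\partial/\partial\tau$. We orient it by $\td s\wedge\td\tau\wedge\td t\wedge\td\phi$.

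\begin{lemma}\label{ratio}
Let $S$ and $\tilde S$ be admissible, with $V>0$, and let $g$ be the metric of $S$.
\begin{enumerate}
\item For $\alpha=1/s$, the form $\omega=\td\bigl(\alpha(S\,\td\phi-\td\tau)\bigr)$ is self-dual.
\item For $\alpha=\tilde S_t/S_t$, the form $\omega=\td\bigl((s\tilde S_s-\tilde S)\,\td\phi-\alpha\eta\bigr)$ is anti-self-dual.
\end{enumerate}
In both cases $\iota_K\omega=\td\alpha$ and $|\omega|^2=2(\alpha_s^2+\rho^{-2}\alpha_t^2)$.
\end{lemma}

\begin{proof}
Use the orthonormal coframe $e^0=V^{-1/2}\eta$, $e^1=V^{1/2}\td s$, $e^2=V^{1/2}\rho\,\td t$, $e^3=V^{1/2}\rho\,\td\phi$. The volume form is $-e^{0123}$. In case (1), the definitions \eqref{VO} give
\[
\omega=s^{-2}(\td s\wedge\eta+V\rho^2\,\td t\wedge\td\phi)=\alpha_s(e^{01}-e^{23}).
\]
In case (2), admissibility gives
\[
\td\Omega=sS_{ss}\,\td s+(sS_{st}-S_t)\,\td t=-V_t\,\td s+s^2(s^{-2}\rho^2V)_s\,\td t .
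\]
The same holds for the functions $\tilde\Omega$ and $\tilde V=\alpha V$ attached to $\tilde S$. By the product rule, $\td\tilde\Omega-\alpha\,\td\Omega=V(\rho^2\alpha_s\,\td t-\alpha_t\,\td s)$. Therefore
\[
\omega=\eta\wedge\td\alpha+(\td\tilde\Omega-\alpha\,\td\Omega)\wedge\td\phi
=\alpha_s(e^{01}+e^{23})+\rho^{-1}\alpha_t(e^{02}+e^{31}).
\]
All the assertions can be read off from these two expressions for $\omega$.
\end{proof}

\section{The Chen-Teo metric}\label{CT}

\subsection{The metric}\label{metric}
Fix $\frac12<\xi<\frac1{\sqrt2}$ and define
\[
\nu=-2\xi^2,\qquad u=2\xi-1,\qquad v=2\xi(1-\xi),\qquad w=1-2\xi+2\xi^2 .
\]
The numbers $u,v,w$ and $E:=1+\nu$ are positive, and
\begin{equation}\label{uvw}
u^2+v^2=w^2,\qquad w-u=\frac{v^2}{2\xi^2},\qquad w-v=u^2,\qquad v-u=E .
\end{equation}
Let $P(x)=x^3+a_2x^2+a_1x+a_0$ be the cubic with roots
\[
x_1=-2\xi^2v\ <\ x_2=-\xi w\ <\ x_3=-u\ <\ 0 .
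\]
On the rectangle $D=\{x_2\leq x\leq x_3,\ x_1\leq y\leq x_2\}$ put $X=P(x)$, $Y=P(y)$ and
\begin{gather*}
m=x-y,\qquad n=\nu x+y,\qquad h=(\nu x-y)(a_1-xy)-2(1-\nu)a_0,\\
F=y^2X-x^2Y,\qquad H=nh,\\
G=(\nu^2a_0+2\nu y^3)X+\bigl((1-2\nu)a_0-2\nu a_1x\bigr)Y .
\end{gather*}
The Chen-Teo metric \cite[(2.1), (4.16)]{CT2} is
\begin{equation}\label{g}
g=\frac F{mH}\Bigl(\td\tau+\frac GF\,\td\phi\Bigr)^2
+\frac H{m^3}\Bigl(\frac{\td x^2}X-\frac{\td y^2}Y-\frac{XY}F\,\td\phi^2\Bigr).
\end{equation}
The second parameter of the family is an overall scale. We have set it to $1$, since scaling changes neither $\star$ nor the $L^2$ norm on 2-forms. We orient $g$ by the volume form $Hm^{-5}\,\td\tau\wedge\td x\wedge\td y\wedge\td\phi$.

Chen and Teo \cite{CT1,CT2} show that, with $(\tau,\phi)$ taken modulo a suitable lattice, \eqref{g} extends to a smooth complete metric on a manifold $M$ with the following properties.
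\begin{itemize}
\item The orbit space of the torus action is $D$ with the corner $(x_2,x_2)$ removed. That corner corresponds to the end of $M$, which satisfies (AF) with $K=\partial/\partial\tau$.
\item Over the edges $x=x_2$, $y=x_1$, $x=x_3$, $y=x_2$ lie smooth surfaces $B_1,B_2,B_3,B_4$, the \emph{bolts}. The bolts $B_2$ and $B_3$ are 2-spheres.
\item Over the other three corners lie the nuts $p_1=(x_2,x_1)$, $p_2=(x_3,x_1)$ and $p_3=(x_3,x_2)$.
\end{itemize}
Radial projection from the missing corner lifts to a deformation retraction of $M$ onto $B_2\cup B_3=S^2\vee S^2$. So $M$ is simply connected, and $B_2,B_3$ form a basis of $H_2(M;\Z)$.

We need some signs. On $D$ we have $x,y<0$, $X\leq0\leq Y$ and $n\leq Ex<0$. At a nut $(x_i,x_j)$, with $x_k$ the remaining root, $a_1-xy=x_k(x+y)$ and $a_0=-x_kxy$. Hence
\begin{equation}\label{hnut}
h=x_kmn>0\qquad\text{at each nut}.
\end{equation}
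Also $h(x_2,x_2)=(1-\nu)x_2P'(x_2)>0$. As $h_{xx}=-2\nu y$ and $h_{yy}=2x$ are negative, $h>0$ on all of $D$. Finally,
\begin{equation}\label{F}
-F=y^2|X|+x^2|Y|
\end{equation}
vanishes only at the corners. Since $|K|^2=F/(mH)$, the zeros of $K$ are exactly the three nuts.

\subsection{The generating function}
On the interior of $D$, define
\[
s=\frac n{Em},\qquad \td t=\frac{x\,\td x}X-\frac{y\,\td y}Y,\qquad\rho^2=-\frac{XY}{m^4}.
\]
Then $\td s=(x\,\td y-y\,\td x)/m^2$. It follows that
\begin{gather}
\td s^2+\rho^2\td t^2=\frac F{m^4}\Bigl(\frac{\td x^2}X-\frac{\td y^2}Y\Bigr),\label{base}\\
\partial_s=-\frac{m^2}F\,(yX\partial_x+xY\partial_y),\qquad
\rho^{-2}\partial_t=\frac{m^4}F\,(x\partial_x+y\partial_y).\label{frame}
\end{gather}
Comparing with \eqref{g}, we see that $g$ has the shape \eqref{ansatz}, with the same orientation, where $V=mH/F$ and $\Omega=G/F$.

\begin{prop}\label{gen}
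The functions $(b_0+b_1xy)/m$, with $b_0,b_1\in\R$, are admissible. So is
\[
S=\frac{EN}{m^2}+\nu a_2,\qquad N=(1-\nu)(a_0+a_2xy)+(y-\nu x)(a_1+xy),
\]
and the metric \eqref{ansatz} of $S$ is the Chen-Teo metric.
\end{prop}

\begin{proof}
By \eqref{frame}, the 1-form \eqref{adm} of a function $f$ is $m^2(f_y\,\td x/X+f_x\,\td y/Y)$. For $f=(b_0+b_1xy)/m$ this is
\[
\frac{b_0+b_1x^2}X\,\td x-\frac{b_0+b_1y^2}Y\,\td y,
\]
which is closed. Next consider the Weyl coordinate
\[
z=\frac{2(a_0+a_2xy)+(x+y)(a_1+xy)}{2m^2}
=\frac X{m^2}-\frac{X'}{2m}+\frac x2=\frac Y{m^2}+\frac{Y'}{2m}+\frac y2 .
\]
The last two expressions give $m^2z_y/X=2/m-X'/2X$ and $m^2z_x/Y=-2/m-Y'/2Y$. So the 1-form of $z$ is $-\td\log\rho$, also closed. Since
\[
N/m^2=(1-\nu)z-\tfrac12E\,(a_1+xy)/m,
\]
the function $S$ is admissible.

Separating $N$ into homogeneous parts shows that
\begin{equation}\label{euler}
(x\partial_x+y\partial_y)S=Eh/m^2 .
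\end{equation}
By \eqref{frame} this says $s\rho^{-2}S_t=mH/F$. The remaining identity $sS_s-S=G/F$ is checked in Appendix \ref{identity}.
\end{proof}

\subsection{The harmonic forms}
Define
\begin{equation}\label{alphas}
\alpha_0=\frac mn,\qquad\alpha_1=\frac{m(a_1-xy)}h,\qquad\alpha_2=\frac mh .
\end{equation}
Thus $\alpha_0=1/(Es)$. Put $S_1=-E(a_1+xy)/m$ and $S_2=-E/m$. Applying $x\partial_x+y\partial_y$ and using \eqref{euler}, we get $\alpha_i=\partial_tS_i/\partial_tS$ for $i=1,2$. Lemma \ref{ratio} therefore gives three closed forms on the complement of the bolts:
\begin{equation}\label{omegas}
\begin{aligned}
\omega_0&=\td\bigl(\alpha_0(S\,\td\phi-\td\tau)\bigr),\\
\omega_i&=\td\bigl((s\,\partial_sS_i-S_i)\,\td\phi-\alpha_i\eta\bigr),\qquad i=1,2 .
\end{aligned}
\end{equation}
The first is self-dual and the other two are anti-self-dual. As $\iota_K\omega_i=\td\alpha_i$, they can also be written
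\[
\omega_i=\eta\wedge\td\alpha_i\pm\star(\eta\wedge\td\alpha_i),
\]
with the upper sign for $i=0$ and the lower sign for $i=1,2$.

\begin{theorem}\label{forms}
The forms $\omega_0,\omega_1,\omega_2$ extend smoothly to $M$, have finite energy, and have moment maps \eqref{alphas}. Moreover
\[
\cH^2_+=\R\,\omega_0,\qquad\cH^2_-=\R\,\omega_1\oplus\R\,\omega_2 .
\]
\end{theorem}

\begin{proof}
Since $n$ and $h$ do not vanish on the compact rectangle $D$, each $\alpha=\alpha_i$ has bounded derivatives in $x$ and $y$. By Lemma \ref{ratio}, \eqref{base} and \eqref{F}, the form $\omega=\omega_i$ satisfies
\[
|\omega|^2=2m^4\,\frac{|X|\alpha_x^2+|Y|\alpha_y^2}{y^2|X|+x^2|Y|}\leq Cm^4 .
\]
This one estimate gives both finite energy and smoothness. The energy is at most a constant times $\int_Dm^{-1}\,\td x\,\td y$, which is finite because $m=(x-x_2)+(x_2-y)$ vanishes only at one corner.

For smoothness, take cutoffs $\psi_\epsilon$ equal to $0$ within distance $\epsilon$ of the bolts and to $1$ beyond distance $2\epsilon$, with $|\td\psi_\epsilon|\leq C/\epsilon$. For a compactly supported 1-form $\gamma$ we have $\int\omega\wedge\td(\psi_\epsilon\gamma)=0$. The bolts have codimension two and $\omega$ is bounded, so the term containing $\td\psi_\epsilon$ is $O(\epsilon)$. Hence $\omega$ is weakly closed on $M$. It is weakly coclosed because $\star\omega=\pm\omega$, and so it is smooth by elliptic regularity. Its moment map is $\alpha$, since $\alpha$ is continuous on $M$ and tends to zero at infinity.

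The functions $\alpha_1,\alpha_2$ are linearly independent and $\alpha_0\neq0$, so the three forms are independent. By Corollary \ref{count} they span $\cH^2$.
\end{proof}

\begin{remark}
The generating functions $\alpha_+,\alpha_-,\alpha_2$ of \cite{BK} are, in our notation, $\alpha_0/E+2/(1-\nu^2)$, $\alpha_1/(\nu-1)$ and $\alpha_2/(\nu-1)$. The basis above is therefore theirs, up to constant factors.
\end{remark}

\section{Periods and instantons}\label{periods}

The periods depend only on data at the nuts. Substitution, followed by \eqref{hnut} for the last row, gives
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&p_1&p_2&p_3\\ \hline
m&\xi uE&wE&vE/(2\xi)\\
n&-2\xi^3E&-2\xi^2E&-\xi E\\
-2\xi^2\alpha_0&u&w&v\\
2\xi^3E\,\alpha_2&1/u&1/w&1/v
\end{array}
\end{equation}
At each nut we also have $\alpha_1=(x+y)/n=(2+(1-\nu)\alpha_0)/E$.

The field $K$ rotates each bolt with constant angular speed, equal to the derivative of $|K|$ with respect to arc length at a nut $(x_i,x_j)$ of that bolt. Along the edge $y=x_j$ we have $|K|^2=x_j^2X/(mH)$, and the squared arc length is $H\td x^2/(m^3X)$. So the speed is
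\[
\frac{m\,|x_jP'(x_i)|}{2|H|}=\frac{|x_jP'(x_i)|}{2|x_k|\,n^2}.
\]
Along the edge $x=x_i$ the numerator becomes $|x_iP'(x_j)|$. The first row of \eqref{table} lists the differences of the roots, and we find that the speeds on $B_1,B_2,B_3,B_4$ are
\begin{equation}\label{speeds}
\frac{w^2}{8\xi^4},\qquad\frac{v^2}{8\xi^4},\qquad\frac{u^2}{8\xi^4},\qquad\frac{w^2}{8\xi^4}.
\end{equation}
If $K=c\,\partial_\varphi$ on a bolt, with $\varphi$ of period $2\pi$, then a form $\omega$ with moment map $\alpha$ restricts to $c^{-1}\td\varphi\wedge\td\alpha$. We may thus orient $B_2$ and $B_3$ so that
\begin{equation}\label{per}
\frac1{2\pi}\int_{B_2}\omega=\frac{8\xi^4}{v^2}\bigl(\alpha(p_2)-\alpha(p_1)\bigr),\qquad
\frac1{2\pi}\int_{B_3}\omega=\frac{8\xi^4}{u^2}\bigl(\alpha(p_2)-\alpha(p_3)\bigr).
\end{equation}
By \eqref{table} and \eqref{uvw}, these two numbers are
\begin{equation}\label{pm}
-\frac{2(1+2\xi^2)}E\,(1,\,2\xi^2)\ \text{ for }\omega_1,\qquad
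-\frac2{\xi Euvw}\,(v,\,2\xi^2u)\ \text{ for }\omega_2 .
\end{equation}

We regard the curvature $F_A$ of a $U(1)$-connection $A$ as a real 2-form representing $2\pi c_1$.

\begin{theorem}\label{instantons}
Let $L$ be a principal $U(1)$-bundle over $M$, and put $k_I=\int_{B_I}c_1(L)$ for $I=2,3$. Up to gauge equivalence, $L$ has exactly one anti-self-dual connection $A$ of finite energy. Its curvature is
\begin{equation}\label{curv}
F_A=\frac{2\xi^2u\,k_2-v\,k_3}{4\xi^2(1+2\xi^2)}\;\omega_1+\frac{uvw\,(k_3-2\xi^2k_2)}{4\xi}\;\omega_2 .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{pm} and $v-u=E$, the right side of \eqref{curv} has periods $2\pi k_2$ and $2\pi k_3$. This holds for all real $k_2,k_3$, so the period map $\cH^2_-\to H^2(M;\R)\cong\R^2$ is onto. By Theorem \ref{forms} it is an isomorphism. Thus \eqref{curv} is the only possible curvature.

Given any connection on $L$, its curvature differs from \eqref{curv} by an exact form $\td\gamma$, and adding $\gamma$ to the connection produces $A$. Two connections with the same curvature differ by a closed 1-form. This is exact because $M$ is simply connected, so they are gauge equivalent.
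\end{proof}

Local gauge potentials for $A$ are displayed in \eqref{omegas}. The choices $(k_2,k_3)=(1,0)$ and $(0,1)$ give the forms called $\nu_2$ and $\nu_3$ in \cite{BK}.

\section{The intersection form and the partition function}\label{partition}

The two rotation speeds at a nut are those of the bolts through it. By \eqref{speeds}, the reciprocals $1/e(p_i)$ are therefore $64\xi^8(uvw)^{-2}$ times $\epsilon_1u^2$, $\epsilon_2w^2$, $\epsilon_3v^2$, for some signs $\epsilon_i$. Apply \eqref{loc} and \eqref{table} to $\omega_0\wedge\omega_2=0$. This gives $\epsilon_1u^2+\epsilon_2w^2+\epsilon_3v^2=0$, so $\epsilon_1=\epsilon_3=-\epsilon_2$. The pairing has signature $(1,2)$, so $\epsilon_2=1$. Hence
\begin{equation}\label{pair}
\frac1{4\pi^2}\int_M\omega\wedge\omega'
=\frac{64\xi^8}{(uvw)^2}\bigl(-u^2(\alpha\alpha')(p_1)+w^2(\alpha\alpha')(p_2)-v^2(\alpha\alpha')(p_3)\bigr).
\end{equation}

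\begin{prop}
For the instanton \eqref{curv}, the number $Q(k)=\frac1{4\pi^2}\int_MF_A\wedge F_A$ equals
\begin{equation}\label{Q}
-\frac1{w^2}\Bigl(v^2k_2^2+u^2k_3^2+\frac{4\xi^2}{1+2\xi^2}\,(uk_2+vk_3)(k_2+k_3)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $\alpha$ be the moment map of $F_A$. By \eqref{per}, the values of $8\xi^4\alpha$ at $p_1,p_2,p_3$ are $c-v^2k_2$, $c$, $c-u^2k_3$ for some $c$. Then \eqref{pair} gives
\[
w^2Q(k)=2c(k_2+k_3)-v^2k_2^2-u^2k_3^2 .
\]
Applied to $F_A\wedge\omega_0=0$, it gives $c(w^3-u^3-v^3)=-u^2v^2(uk_2+vk_3)$. By \eqref{uvw},
\[
w^3-u^3-v^3=u^2(w-u)+v^2(w-v)=u^2v^2\,\frac{1+2\xi^2}{2\xi^2}.
\]
Thus $c=-2\xi^2(uk_2+vk_3)/(1+2\xi^2)$, and \eqref{Q} follows.
\end{proof}

For a coupling $\lambda$ and theta angle $\vartheta$, put $\zeta=\vartheta/2\pi+4\pi i/\lambda^2$. The Maxwell action of the instanton is
\[
\frac1{\lambda^2}\int_MF_A\wedge\star F_A+\frac{i\vartheta}{8\pi^2}\int_MF_A\wedge F_A=i\pi\zeta\,Q(k).
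\]
Summing over bundles gives the classical partition function
\[
Z_c(\zeta)=\sum_{k\in\Z^2}e^{-i\pi\zeta Q(k)},
\]
which converges because $Q$ is negative definite.

\begin{remark}
Formula \eqref{Q} satisfies the three relations obtained in \cite[\S6]{BK} by Poincar\'e duality: $\nu_2-\nu_3$ has square $-1$, and $\nu_2+2\xi^2\nu_3$ pairs with each of $\nu_2,\nu_3$ to give $-8\xi^4/((1+2\xi^2)w^2)$. The matrix entries printed after those relations in the December 2020 arXiv version differ from ours. They appear to contain two misprints, a sign and $2\xi$ in place of $2\xi^2$.
\end{remark}

\appendix

\section{The identity $sS_s-S=G/F$}\label{identity}

By \eqref{frame} and the definition of $S$,
\[
m^2F\,(sS_s-S)=-X\,(yU)-Y\,(xW),
\]
where
\begin{align*}
U&=n\,(mN_x-2N)+y\,(EN+\nu a_2m^2),\\
W&=n\,(mN_y+2N)-x\,(EN+\nu a_2m^2).
\end{align*}
These expressions are linear combinations of $a_0,a_1,a_2,1$, which we treat as independent of $\nu$. With $q=-\nu^2x^2+2\nu xy+(1-2\nu)y^2$, the coefficients are
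\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
&N&mN_x-2N&mN_y+2N\\ \hline
a_0&1-\nu&-2(1-\nu)&2(1-\nu)\\
a_1&y-\nu x&\nu x+(\nu-2)y&(1-2\nu)x+y\\
a_2&(1-\nu)xy&-(1-\nu)y(x+y)&(1-\nu)x(x+y)\\
1&xy(y-\nu x)&y^2((2\nu-1)x-y)&x^2((2-\nu)y-\nu x)
\end{array}
\]
and consequently
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cc}
&yU&xW\\ \hline
a_0&-q-\nu^2m^2&q-(1-2\nu)m^2\\
a_1&-yq&x(q+2\nu m^2)\\
a_2&-y^2q&x^2q\\
1&-y^3(q+2\nu m^2)&x^3q
\end{array}
\]
Summing the rows,
\[
yU=-qY-m^2(\nu^2a_0+2\nu y^3),\qquad
xW=qX-m^2\bigl((1-2\nu)a_0-2\nu a_1x\bigr).
\]
The terms $qXY$ cancel in $-X(yU)-Y(xW)$, and what remains is $m^2G$.

\end{document}
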